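\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\spr}{sp}

\title{Linear codes hold $t$-designs for every $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assmus and Mattson obtained $5$-designs from linear codes in 1969. It has remained open whether any linear code holds a nontrivial $6$-design, and whether infinitely many hold $5$-designs. We prove that for every $t$ and every finite field there are infinitely many linear codes in which the supports of the minimum-weight codewords form a nontrivial simple $t$-design. The codes can be chosen to attain the asymptotic Gilbert--Varshamov bound. In the binary case they can instead be chosen doubly even and self-dual. Over large fields we obtain near-MDS codes in which every weight class of the code and of its dual is a $t$-design.
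\end{abstract}

\section{Introduction}

A nonempty family $\cB$ of $w$-subsets (\emph{blocks}) of an $n$-set is a \emph{$t$-design} if every $t$-subset lies in the same number of blocks. It is \emph{simple} if no block is repeated. A simple design with $t<w<n-t$ is \emph{nontrivial} if it does not contain every $w$-subset. A linear code \emph{holds} a design if, for some $w$, the blocks are exactly the supports of its codewords of weight $w$.

The Assmus--Mattson theorem \cite{AM} is the classical sufficient condition for a code to hold $t$-designs. Tanaka \cite{Ta} explained and extended it by means of the Terwilliger algebra. The question behind this theory is how large $t$ can be.

\paragraph{Previous results.}
Nontrivial simple $t$-designs exist for every $t$, by Teirlinck \cite{Te}; see also \cite{KLP,Ke}. These theorems do not give designs held by codes, because the linear span of the blocks may contain other words of the same weight. For designs held by linear codes the records were as follows.
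\begin{itemize}
\item The largest known strength was $t=5$. It is attained by finitely many known codes, such as the extended Golay codes and some extended quadratic residue codes \cite{AM,DT}.
\item For infinite families the largest known strength was $t=4$. Tang and Ding \cite{TD} found the first such family, and Baek and Kim \cite{BK} recently found a second. Both consist of near-MDS codes over growing fields. Over a fixed field we know of earlier infinite families only for $t\le3$.
\item For binary self-orthogonal codes whose minimum weight is small compared with $t$, there are classification and nonexistence theorems of Lalaude-Labayle \cite{LL} and Harada \cite{Ha}.
\end{itemize}
Tang and Ding asked for an infinite family of linear codes holding $t$-designs with $t\ge5$, and for one linear code holding a nontrivial $6$-design. Both questions are recorded as open in \cite[Problem 7.3]{BK}. We answer both, for all $t$, over every finite field, and at the minimum weight.

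\paragraph{New results.}
For a prime $p$ put
\[
\kappa_p=\prod_{i\ge1}\bigl(1-(1-1/p)^i\bigr).
\]
Then $0<\kappa_p<1/2$, and $\kappa_2=0.288\ldots$. We say that a linear code \emph{realises} a family $\cB$ of $w$-sets if its nonzero words of weight at most $w$ are exactly the nonzero scalar multiples of the incidence vectors of the members of $\cB$. Such a code has minimum weight $w$, and $\cB$ is the set of supports of its minimum-weight words.

\begin{thm}\label{main}
Let $p$ be a prime and $t\ge2$. Let $\rho$ be a rational number whose denominator is a power of $p$, with $0<\rho<\kappa_p/2$. For every sufficiently large $d$ there is a nontrivial simple $t$-design $\cB$ on $n=p^d$ points, with block size $w=\rho n$, that is realised by a linear code $C_0\subseteq\F_p^n$.

The code $C_0$ has dimension at most $(\log n)^{O(1)}$, contains the all-ones vector, and is self-orthogonal. If $p=2$, it is doubly even.
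\end{thm}

Since $C_0$ is so small, it can be enlarged in several ways without acquiring new words of weight at most $w$. Let $H_q$ be the $q$-ary entropy function.

\begin{thm}\label{second}
Let $p,t,\rho,n,w,\cB,C_0$ be as in Theorem \ref{main}, with $d$ sufficiently large.
\begin{enumerate}
\item[(a)] For every power $q$ of $p$, the design $\cB$ is realised by linear codes over $\F_q$ of every dimension from $\dim C_0$ to $\lceil(1-H_q(\rho))n\rceil$.
\item[(b)] If $p=2$ and $H_2(\rho)<1/2$, then $\cB$ is realised by a doubly even self-dual binary code.
\item[(c)] For every power $q>2^n$ of $p$, the design $\cB$ is realised by an $[n,n-w,w]$ code $C$ over $\F_q$ whose dual is an $[n,w,n-w]$ code. Thus $C$ is near-MDS. For every nonzero weight occurring in $C$ or in $C^\perp$, the supports of the words of that weight in that code form a $t$-design, whether or not they are counted with multiplicity.
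\end{enumerate}
\end{thm}

For example, for every $t$ and all large $d$ there is a doubly even self-dual $[2^d,2^{d-1},2^{d-4}]$ code whose minimum-weight words form a $t$-design. Part (c) gives the full conclusion of the Assmus--Mattson theorem for arbitrary $t$, with a nontrivial design at the minimum weight. The proof is probabilistic, and the lengths it requires are very large.

\paragraph{Method and credits.}
In Section \ref{base} we build a $t$-design with repeated blocks inside a Reed--Muller code of bounded order. Its blocks are labelled by the solutions of a small system of quadratic equations. Their span may still contain unwanted words of low weight. In Section \ref{constr} we therefore apply to each block a coordinate permutation determined by linear functions of its label. This preserves the design property exactly. A dichotomy proved in Section \ref{proj} then shows that every linear combination of the new blocks has weight greater than $w$, unless it equals a multiple of a single block.

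Several ingredients have known sources. We use the shear permutations of Luby and Rackoff \cite{LR}, composed to reduce the error as in \cite{KNR}. The passage from approximate to exact uniformity by duality follows Alon and Lovett \cite{AL}, and uses an identity of Wilson \cite{Wi}. Lemma \ref{detect} is a close relative of the optimal testing theorems for Reed--Muller codes \cite{BKSSZ,HSS}. Making low-weight words encode solutions of quadratic equations is an idea from hardness proofs for the minimum distance problem \cite{AK,BGR}. We prove the versions that we need.

\paragraph{Conventions and standard facts.}
Fix $p,t,\rho$, and fix $a\ge1$ with $p^a\rho\in\mathbb Z$. Implied constants depend only on these. We always take $d$ sufficiently large. Put $X=\F_p^d$, $n=p^d$ and $w=\rho n$. Note that $\rho<1/4$. We use the following facts.
\begin{enumerate}
\item[(F1)] A nonzero function $\F_p^m\to\F_p$ of degree at most $e$ is nonzero on a fraction at least $p^{-e}$ of its domain.
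\item[(F2)] Given $u$ distinct points of $\F_p^m$, there is a polynomial of degree at most $u-1$ equal to $1$ at a chosen one of them and $0$ at the others. Hence a uniformly random polynomial of degree at most $u$ takes independent uniform values at these points.
\item[(F3)] (Hoeffding \cite{Ho}.) The average of $m$ samples from a finite list of numbers in $[0,1]$, drawn with or without replacement, differs from its mean by more than $\varepsilon$ with probability at most $2\exp(-2\varepsilon^2m)$.
\item[(F4)] (Bounded differences; see \cite{McD}.) Let $F$ be a real function of independent uniform permutations of sets of total size $m$, and of $m$ further independent variables. Suppose that $F$ changes by at most $\Delta$ when two values of one permutation are swapped, or when one variable is changed. Then $\Pr(|F-\E F|>\varepsilon)\le2\exp(-\varepsilon^2/(4m\Delta^2))$.
\end{enumerate}

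\section{A design of bounded degree}\label{base}

Put $r=a(p-1)(2t)^{6t+3}$; this does not depend on $d$. Let $R$ be the space of functions $X\to\F_p$ of degree at most $r$, so $\dim R\le(d+1)^r$. Let $\cS$ be the family of $w$-subsets of $X$ whose indicator functions lie in $R$. In this section, $\Pr$ and $\E$ without a subscript refer to a uniformly random $w$-subset $B$ of $X$.

\begin{lem}\label{approx}
There is a probability distribution $\mu$ on $\cS$ such that
\[
|\Pr\nolimits_\mu(T\subseteq B)-\Pr(T\subseteq B)|\le\varepsilon_0\qquad\text{whenever }|T|\le2t,
\]
where $\varepsilon_0=O(n^{-t-1/2})$.
\end{lem}

\begin{proof}
Write $X=\F_p^{\lfloor d/2\rfloor}\times\F_p^{\lceil d/2\rceil}$. A \emph{round} is the permutation of $X$ obtained by applying in turn
\[
(x,y)\mapsto(x,y+P_1(x)),\qquad(x,y)\mapsto(x+P_2(y),y),\qquad(x,y)\mapsto(x,y+P_3(x)),
\]
where the $P_i$ are independent uniformly random polynomial maps of degree at most $2t$. Let $\Pi$ be the transition matrix of a round on ordered $2t$-tuples of distinct points. Let $J$ be the matrix of the same size whose rows are the uniform distribution.

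Start from any tuple. After the first shear the second coordinates are distinct with probability $1-O(n^{-1/2})$. Indeed, two points with the same first coordinate keep distinct second coordinates, and (F2) applies to every other pair. Given this event, the second shear makes the first coordinates independent and uniform. If those are distinct, the third shear makes the second coordinates independent and uniform. So every tuple with distinct first coordinates is reached with probability at least $(1-O(n^{-1/2}))n^{-2t}$. Such tuples form a fraction $1-O(n^{-1/2})$ of all tuples. Hence every row of $\Pi-J$ has $\ell^1$-norm $O(n^{-1/2})$.

As $\Pi$ is doubly stochastic, $\Pi^{2t+1}-J=(\Pi-J)^{2t+1}$. The rows of this matrix have $\ell^1$-norm $O(n^{-t-1/2})$. Let $\sigma$ be the composite of $2t+1$ independent rounds. It is a polynomial map of degree at most $(2t)^{6t+3}$. Choose a $w$-set $B_0$ whose indicator depends on only $a$ coordinates, and so has degree at most $a(p-1)$. Then $\sigma^{-1}(B_0)\in\cS$, and its distribution is the required $\mu$.
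\end{proof}

Put $\lambda_*=\binom wt/\binom nt$.

\begin{lem}\label{exact}
There is a probability distribution on $\cS$ under which every $t$-set lies in the random block with probability exactly $\lambda_*$.
\end{lem}

\begin{proof}
Suppose not. The separating hyperplane theorem gives a real linear combination $f(B)$ of the functions $\one[T\subseteq B]-\lambda_*$, $|T|=t$, that is positive on $\cS$. We have $\E f=0$. Since $\sum_{|T|=t}\one[T\subseteq B]=\binom wt$, we may absorb the constant term and rescale to get
\[
f(B)=\sum_{|T|=t}\alpha_T\one[T\subseteq B],\qquad\sum_T|\alpha_T|=1.
\]
Thus $0<f\le1$ on $\cS$. Applying Lemma \ref{approx} to $f^2$ and to $f$ gives
\begin{equation}\label{upper}
\E f^2\le\E_\mu f^2+\varepsilon_0\le\E_\mu f+\varepsilon_0\le2\varepsilon_0.
\end{equation}

Let $\pi_i$ be the probability that $B$ contains $2t-i$ given points and misses $i$ other given points. If two $t$-sets $T,T'$ meet in $j$ points, then
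\[
\Pr(T\cup T'\subseteq B)=\sum_i\binom ji\pi_i=\sum_{I\subseteq T\cap T'}\pi_{|I|}.
\]
To see this, fix $j$ points outside $T\cup T'$ and split according to which of them $B$ misses. Consequently
\[
\E f^2=\sum_{|I|\le t}\pi_{|I|}\Bigl(\sum_{T\supseteq I}\alpha_T\Bigr)^2\ge\pi_t\sum_T\alpha_T^2\ge\pi_tn^{-t}.
\]
Since $\pi_t\to\rho^t(1-\rho)^t>0$, this contradicts \eqref{upper} for large $d$.
\end{proof}

\begin{prop}\label{param}
There are $\ell=O(d^2)$, a nonempty set $\cY_0\subseteq\F_p^\ell$ defined by polynomial equations of degree at most $2$, and a map $y\mapsto B_y$ from $\F_p^\ell$ to $R$, such that:
\begin{enumerate}
\item[(i)] for each $x\in X$, the value $B_y(x)$ is a polynomial in $y$ of degree at most $r+1$;
\item[(ii)] for $y\in\cY_0$, the function $B_y$ is the indicator of a $w$-set;
\item[(iii)] every $t$-set lies in $\supp B_y$ for a fraction exactly $\lambda_*$ of the $y\in\cY_0$.
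\end{enumerate}
\end{prop}

\begin{proof}
Let $O_1,\dots,O_m$ be the orbits of $G=\mathrm{AGL}(d,p)$ on $t$-subsets of $X$. The orbit of an ordered $t$-tuple is determined by its space of affine dependencies, which is a subspace of $\F_p^t$. So $m=O(1)$. For $S\in\cS$ let $\mathbf m(S)\in\mathbb Z^m$ count the $t$-subsets of $S$ in each orbit. Put $\mathbf o=(|O_1|,\dots,|O_m|)$.

By Lemma \ref{exact}, $\mathbf o$ lies in the cone generated by the vectors $\mathbf m(S)$. By Carath\'eodory's theorem it is a positive combination of linearly independent ones. All entries are at most $n^t$. So by Cramer's rule there is a positive integer $D$ such that $D\mathbf o$ is a combination of at most $m$ of these vectors with positive integer coefficients of size $n^{O(1)}$. Expanding the coefficients in base $p$, we obtain
\[
D\mathbf o=\sum_{j=1}^{m_1}p^{e_j}\mathbf m(S_j),\qquad S_j\in\cS,\quad0\le e_j\le m_2,\quad m_1,m_2=O(d).
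\]
The sets $S_j$ need not be distinct.

Let $y=(s,u,A,A',b)$, where $s\in\F_p^{m_1}$, $u\in\F_p^{m_2}$, $b\in\F_p^d$, and $A,A'$ are $d\times d$ matrices. Define $\cY_0$ by the equations
\[
s_is_j=0\ \ (i\ne j),\qquad\sum_js_j=1,\qquad s_ju_i=0\ \ (i>e_j),\qquad AA'=I.
\]
For all $y$ put $B_y(x)=\sum_js_j\one_{S_j}(Ax+b)$. Then $B_y\in R$, and (i) holds.

A point of $\cY_0$ amounts to an index $j$, one of $p^{e_j}$ values of $u$, and an element $g\in G$. The corresponding $B_y$ is the indicator of $g^{-1}S_j$, which proves (ii). For $T\in O_i$, the number of $y\in\cY_0$ with $T\subseteq\supp B_y$ is
\[
\sum_jp^{e_j}\,\mathbf m(S_j)_i\,\frac{|G|}{|O_i|}=D|G|.
\]
This does not depend on $T$, and (iii) follows by double counting.
\end{proof}

\section{Random linear projections}\label{proj}

In this section $V$ and $W$ are finite-dimensional $\F_p$-spaces and $L=\dim V$. For a function $\beta:V\to W$, let $|\beta|$ be the size of its support. We write $b\,\delta_Y$ for the function with value $b$ at $Y$ and $0$ elsewhere. For a linear map $h:V\to\F_p^k$ with coordinates $h^{(1)},\dots,h^{(k)}$, define the \emph{pushforward} $h_*\beta:\F_p^k\to W$ by
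\begin{equation}\label{push}
(h_*\beta)(\eta)=\sum_{h(Y)=\eta}\beta(Y)=\sum_{Y\in V}\beta(Y)\prod_{i=1}^k\Bigl(1-(h^{(i)}(Y)-\eta_i)^{p-1}\Bigr).
\end{equation}
We have $(gh)_*=g_*h_*$ and $|h_*\beta|\le|\beta|$, with equality if $h$ is injective on $\supp\beta$. Also, any set of at most $j$ vectors is mapped injectively by some linear map to $\F_p^j$.

The point of the next lemma is that its bound does not depend on $k$.

\begin{lem}\label{detect}
Let $\gamma:V\to W$ and $k\le L$. Suppose that $g_*\gamma\ne0$ for some linear map $g:V\to\F_p^k$. Then a uniformly random surjective linear map $h:V\to\F_p^k$ satisfies $h_*\gamma\ne0$ with probability at least $\kappa_p$.
\end{lem}

\begin{proof}
For a subspace $A$ of $V$ put $\gamma_A(Y)=\sum_{x\in A}\gamma(Y+x)$. Call $A$ \emph{live} if $\gamma_A\ne0$. Subspaces of live subspaces are live, and $h_*\gamma\ne0$ if and only if $\ker h$ is live. Put $\theta=1-1/p$. It suffices to prove the following claim and apply it with $j=L-k$, since the span of random vectors, conditioned on linear independence, is a uniformly random subspace.

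\emph{Claim. If some $j$-dimensional subspace is live, then $j$ independent uniform vectors span a live $j$-dimensional subspace with probability at least $\prod_{i=1}^j(1-\theta^i)$.}

The case $j=0$ is trivial. Let $j\ge1$, and let $A$ be live with basis $e_1,\dots,e_j$. Call a vector \emph{good} if it is nonzero and lies in a live $j$-dimensional subspace. We show that in every coset of $A$ the fraction of good vectors is at least $1-\theta^j$. In $A$ itself the fraction is $1-p^{-j}\ge1-\theta^j$.

Let $b\notin A$, put $A^+=A+\langle b\rangle$, and let $A_i$ be the span of the $e_l$ with $l\ne i$. The $p+1$ subspaces strictly between $A_i$ and $A^+$ are $A$ and the spaces $A_{i,u}=A_i+\langle b+ue_i\rangle$, $u\in\F_p$. They cover each point of $A^+$ either once or $p+1$ times. In characteristic $p$ this gives
\[
\gamma_A+\sum_{u\in\F_p}\gamma_{A_{i,u}}=\gamma_{A^+}.
\]
If no $A_{i,u}$ were live, then $A^+$ would not be live, and we would get $\gamma_A=0$. So for each $i$ there is $u_i$ such that $A_{i,u_i}$ is live. Thus $b+\sum_lx_le_l$ is good whenever $x_i=u_i$ for some $i$. These vectors form a fraction $1-\theta^j$ of $b+A$.

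So the first random vector $x$ is good with probability at least $1-\theta^j$. If it is good, push $\gamma$ forward to $V/\langle x\rangle$. The live subspaces there are the images of the live subspaces containing $x$, so one of them has dimension $j-1$. The claim follows by induction.
\end{proof}

\begin{lem}[Dichotomy]\label{dich}
Let $K\ge1$ be an integer and $0<\kappa<\kappa_p$. Let $k$ be sufficiently large in terms of $p,K$, and let $L$ be sufficiently large in terms of $p,k,\kappa$. Then every $\beta:V\to W$ satisfies at least one of the following.
\begin{enumerate}
\item[(i)] A uniformly random linear map $h:V\to\F_p^k$ has $|h_*\beta|>K$ with probability at least $\kappa$.
\item[(ii)] There is $\beta':V\to W$ with $|\beta'|\le K$ such that $h_*\beta=h_*\beta'$ for every linear map $h:V\to\F_p^k$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: some linear map $g_0:V\to\F_p^{3K}$ has $|(g_0)_*\beta|>K$.}
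Choose distinct $\eta^0,\dots,\eta^K$ and linear functionals $\phi_0,\dots,\phi_K$ on $W$ such that
\[
P(g)=\prod_{i=0}^K\phi_i\bigl((g_*\beta)(\eta^i)\bigr)
\]
is nonzero at $g=g_0$. By \eqref{push}, $P$ has degree at most $e=3K(K+1)(p-1)$ in the matrix entries of $g$. By (F1), a random $g$ has $|g_*\beta|>K$ with probability at least $p^{-e}$. The coordinates of a random $h$ contain $\lfloor k/3K\rfloor$ independent such maps $g$, and $|h_*\beta|\ge|g_*\beta|$ for each of them. For large $k$ we get $|h_*\beta|>K$ with probability at least $1/2>\kappa$. So (i) holds.

\emph{Case 2: the maximum $j$ of $|g_*\beta|$ over linear maps $g:V\to\F_p^{3K}$ is at most $K$.}
Composing a maximiser with a suitable linear map, we get $g_0:V\to\F_p^K$ with $|(g_0)_*\beta|=j$. Let $F_1,\dots,F_j$ be the fibres of $g_0$ on which $\beta$ has nonzero sum, and let $b_1,\dots,b_j$ be these sums. We allow $j=0$.

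Let $g:V\to\F_p^m$ be linear, with $m\le2K$. Each $F_i$ contains a fibre of $(g_0,g)$ with nonzero sum, and there are at most $j$ such fibres in all. So each $F_i$ contains exactly one, its sum is $b_i$, and there are no others. Let $y_i(g)$ be the value of $g$ on the one inside $F_i$. Then
\[
g_*\beta=\sum_{i=1}^jb_i\,\delta_{y_i(g)}.
\]
By uniqueness, $y_i(\phi\circ g)=\phi(y_i(g))$ for every linear form $\phi$ on $\F_p^m$. The case $m=2$ shows that $y_i$ is linear on $V^*$, so it is evaluation at a point $Y_i\in V$. Taking coordinate forms for $\phi$ then gives $y_i(g)=g(Y_i)$ for all such $g$.

Put $\beta'=\sum_ib_i\delta_{Y_i}$ and $\gamma=\beta-\beta'$. We have shown that
\begin{equation}\label{vanish}
g_*\gamma=0\quad\text{for every linear map }g:V\to\F_p^{2K}.
\end{equation}
If $h_*\gamma=0$ for all linear $h:V\to\F_p^k$, then (ii) holds. Suppose otherwise. A random $h$ is surjective with probability at least $1-p^{k-L}$. By Lemma \ref{detect}, it has $h_*\gamma\ne0$ with probability at least $(1-p^{k-L})\kappa_p\ge\kappa$. For such an $h$ we have $|h_*\gamma|>2K$: otherwise some linear map to $\F_p^{2K}$ would be injective on $\supp h_*\gamma$, contradicting \eqref{vanish}. Hence $|h_*\beta|\ge|h_*\gamma|-|\beta'|>K$, and (i) holds.
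\end{proof}

\section{Proof of Theorem \ref{main}}\label{constr}

\subsection{Constants}

Choose $\kappa$ with $2\rho<\kappa<\kappa_p$. Choose $K\ge2$ so large that
\[
\rho_1:=\frac\kappa2\Bigl(1-(1-2p^{-r})^K\Bigr)>\rho.
\]
Choose $k$ large enough for Lemma \ref{dich}, and such that $k\ge K+r$ and $K^2p^{-k}\le1/6$. Choose $\varepsilon>0$ with
\begin{equation}\label{eps}
\min(\rho_1,\,5\rho/4)-2\varepsilon>\rho.
\end{equation}
None of these constants depends on $d$.

Take $\ell$, $\cY_0$ and $B_y$ from Proposition \ref{param}. We append free variables to each label. Put
\[
V=\F_p^\ell\times\F_p^{td},\qquad\cY=\cY_0\times\F_p^{td},\qquad B_Y=B_y\quad\text{for }Y=(y,z)\in V.
\]
Then $L=\dim V$ satisfies $d\le L=O(d^2)$, and $\cY$ is defined by equations of degree at most $2$.

For a function $b:\F_p^k\to R$, $\eta\mapsto b_\eta$, define
\[
\psi(b)=\Pr\Bigl(\sum_\eta b_\eta(x_\eta)\ne0\Bigr),
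\]
where the points $x_\eta\in X$ are independent and uniform.

\subsection{Two random choices}

Write $X=X'\times Z$ with $Z=\F_p^{2r+1}$, and call the sets $\{x'\}\times Z$ \emph{cells}. A \emph{cell permutation} is a map $(x',x'')\mapsto(\pi(x'),x''+u(x'))$, where $\pi$ permutes $X'$ and $u:X'\to Z$ is arbitrary. The cells serve only to make the code self-orthogonal. Put $v=p^{\lfloor d/2\rfloor}$ and $N=|X'|/v$. Both $v$ and $N$ are of order $\sqrt n$.

\begin{lem}\label{perms}
There are a partition of $X$ into sets $U_1,\dots,U_v$, each a union of $N$ cells, and cell permutations $\tau_\eta$ $(\eta\in\F_p^k)$ preserving every $U_i$, with the following property. For every $i$ and every $b:\F_p^k\to R$, the fraction of $U_i$ on which $\sum_\eta b_\eta\circ\tau_\eta$ is nonzero is within $\varepsilon$ of $\psi(b)$.
\end{lem}

\begin{proof}
Distribute the cells uniformly at random into $v$ groups of $N$. Fix $i$, $f\in R$ and $\alpha\in\F_p$. By (F3), the frequencies of the value $\alpha$ of $f$ on $U_i$ and on $X$ differ by more than $\varepsilon/(2p^{k+1})$ with probability $\exp(-\Omega(\sqrt n))$. There are only $\exp(d^{O(1)})$ triples $(i,f,\alpha)$. So we can fix a partition for which no such deviation occurs. Define $\psi_i(b)$ like $\psi(b)$, but with the $x_\eta$ uniform in $U_i$. Summing the total variation distances of the $p^k$ summands gives $|\psi_i(b)-\psi(b)|\le\varepsilon/2$.

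Now choose the $\tau_\eta$ independently and uniformly among the cell permutations preserving every $U_i$. For fixed $x\in U_i$, the points $\tau_\eta(x)$ are independent and uniform in $U_i$. So the fraction in the statement has mean $\psi_i(b)$. It depends on $p^k$ permutations of $N$ cells and on $p^kN$ translation vectors. A swap, or a change of one vector, alters it by at most $2/N$. By (F4) it deviates from its mean by more than $\varepsilon/2$ with probability $\exp(-\Omega(\sqrt n))$. There are $v|R|^{p^k}=\exp(d^{O(1)})$ pairs $(i,b)$, so some choice works for all of them.
\end{proof}

By \eqref{push}, all the pushforwards to $\F_p^k$ of a function $\beta:V\to R$ depend linearly on its \emph{moments}
\begin{equation}\label{moments}
\sum_{Y\in V}P(Y)\beta(Y)\in R,\qquad P\text{ a monomial of degree at most }k(p-1).
\end{equation}
The list of moments lies in a space of dimension at most $(L+1)^{k(p-1)}\dim R=d^{O(1)}$.

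\begin{lem}\label{hashes}
There are linear maps $h_1,\dots,h_v:V\to\F_p^k$ such that:
\begin{enumerate}
\item[(a)] for every set $I$ of at most $t$ indices, the map $z\mapsto(h_i(0,z))_{i\in I}$ is onto $(\F_p^k)^I$;
\item[(b)] for every $\beta:V\to R$, the average $\frac1v\sum_i\psi((h_i)_*\beta)$ is within $\varepsilon$ of $\E_h\psi(h_*\beta)$, where $h:V\to\F_p^k$ is a uniformly random linear map.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the $h_i$ independently and uniformly. A random $tk\times td$ matrix has dependent rows with probability at most $p^{tk-td}$. So (a) fails with probability at most $v^tp^{tk-td}=o(1)$. For a given $\beta$, (b) fails with probability at most $2\exp(-2\varepsilon^2v)$, by (F3). Whether it fails depends only on the moments of $\beta$. There are $\exp(d^{O(1)})$ lists of moments, so a union bound finishes the proof.
\end{proof}

\subsection{The code}

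Fix objects as in Lemmas \ref{perms} and \ref{hashes}. For $Y\in\cY$ define $c_Y:X\to\F_p$ by
\[
c_Y(x)=B_Y\bigl(\tau_{h_i(Y)}(x)\bigr)\qquad(x\in U_i).
\]
This is $B_Y$ composed with a permutation of $X$, so it is the indicator of a $w$-set. Let $\one$ be the all-ones function, and put
\[
\cB=(\supp c_Y)_{Y\in\cY},\qquad C_0=\operatorname{span}\bigl(\{\one\}\cup\{c_Y:Y\in\cY\}\bigr).
\]

\paragraph{Step 1: $\cB$ is a $t$-design.}
Let $T$ be a $t$-set and $I=\{i:T\cap U_i\ne\emptyset\}$. Let $Y=(y,z)$ be uniform in $\cY$. By Lemma \ref{hashes}(a), the tuple $(h_i(Y))_{i\in I}$ is uniform for each fixed $y$. Hence it is independent of $y$. Condition on its value $(\eta^i)_{i\in I}$. Then $T\subseteq\supp c_Y$ if and only if the fixed $t$-set $\bigcup_{i\in I}\tau_{\eta^i}(T\cap U_i)$ lies in $\supp B_y$. By Proposition \ref{param}(iii), this has probability exactly $\lambda_*$.

\paragraph{Step 2: dimension and self-orthogonality.}
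For any $\beta:V\to R$ define $\Enc(\beta):X\to\F_p$ by
\[
\Enc(\beta)=\sum_{\eta\in\F_p^k}\bigl((h_i)_*\beta\bigr)(\eta)\circ\tau_\eta\qquad\text{on }U_i.
\]
The map $\Enc$ is linear, with $c_Y=\Enc(B_Y\delta_Y)$ and $\one=\Enc(\one\delta_0)$. It depends only on the moments \eqref{moments}. Hence $\dim C_0\le d^{O(1)}$.

On each cell, identified with $\F_p^{2r+1}$, every word of $C_0$ has degree at most $r$. Each monomial of a product of two such words omits a variable, so it sums to zero over the cell. Thus $C_0$ is self-orthogonal. If $p=2$, the monomials of degree at most $r$ on a cell are mutually orthogonal and have weights divisible by $4$. So they span a doubly even code, and $C_0$ is doubly even.

\paragraph{Step 3: lower bounds for weights.}
Lemmas \ref{perms} and \ref{hashes}(b) give, for every $\beta:V\to R$,
\begin{equation}\label{weight}
\wt(\Enc\beta)/n\ge\E_h\psi(h_*\beta)-2\varepsilon.
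\end{equation}
Define the \emph{spread} of $f\in R$ by
\[
\spr(f)=\min\Bigl\{\tfrac12,\ 1-\max_{\alpha\in\F_p}\Pr\nolimits_x(f(x)=\alpha)\Bigr\}.
\]
It is unchanged by adding a constant to $f$ or multiplying $f$ by a nonzero scalar. We have $\spr(B_Y)=\rho$ for $Y\in\cY$. By (F1), $\spr(f)\ge p^{-r}$ for nonconstant $f$. We claim that
\begin{equation}\label{spread}
\psi(b)\ge\frac12\Bigl(1-\prod_\eta\bigl(1-2\spr(b_\eta)\bigr)\Bigr).
\end{equation}

Let $\xi,\xi'$ be independent $\F_p$-valued variables whose point probabilities are at most $1-s$ and $1-s'$ respectively, where $s,s'\in[0,\frac12]$. The extreme points of the set of distributions with point probabilities at most $1-s$ are the permutations of $(1-s,s,0,\dots,0)$. By bilinearity, every point probability of $\xi+\xi'$ is at most $(1-s)(1-s')+ss'$. This equals $1-s''$, where $1-2s''=(1-2s)(1-2s')$. Induction on the number of summands proves \eqref{spread}.

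\paragraph{Step 4: short combinations of blocks are heavy.}
Let $2\le j\le K$, let $Y_1,\dots,Y_j\in\cY$ be distinct, let $\nu_1,\dots,\nu_j\in\F_p$ be nonzero, and let $\alpha\in\F_p$. We claim that
\begin{equation}\label{short}
\wt\Bigl(\alpha\one+\sum_i\nu_ic_{Y_i}\Bigr)>w.
\end{equation}
This word is $\Enc\beta$ for $\beta=\alpha\one\delta_0+\sum_i\nu_iB_{Y_i}\delta_{Y_i}$. A random $h$ is injective on $\{Y_1,\dots,Y_j\}$ with probability at least $1-K^2p^{-k}\ge5/6$. In that case at least two values of $h_*\beta$ have spread $\rho$, so \eqref{spread} gives $\psi(h_*\beta)\ge2\rho(1-\rho)\ge3\rho/2$. Therefore $\E_h\psi(h_*\beta)\ge5\rho/4$, and \eqref{short} follows from \eqref{weight} and \eqref{eps}.

In particular $c_Y\ne c_{Y'}$ for $Y\ne Y'$, so $\cB$ is simple. It is nontrivial because $|\cB|\le p^L=\exp(O(d^2))<\binom nw$.

\paragraph{Step 5: every light word is a multiple of a block.}
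Let $c\in C_0$ have weight at most $w$. Write $c=\Enc\beta$ with
\[
\beta=\alpha\one\delta_0+\sum_{Y}\nu(Y)B_Y\delta_Y,
\]
where $\nu:V\to\F_p$ is supported on $\cY$. Let bars denote images in $W=R/\langle\one\rangle$. Then $\bar\beta(Y)=\nu(Y)\bar B_Y$ for all $Y\in V$. Apply Lemma \ref{dich} to $\bar\beta$.

Suppose that (i) holds. Then with probability at least $\kappa$, more than $K$ values of $h_*\beta$ are nonconstant functions. By \eqref{spread}, $\E_h\psi(h_*\beta)\ge\rho_1$. By \eqref{weight} and \eqref{eps}, $\wt(c)>w$, a contradiction.

So (ii) holds, with some $\beta':V\to W$ satisfying $|\beta'|\le K$. A monomial of degree at most $k$ on $V$ involves at most $k$ coordinates, so it factors through a linear map to $\F_p^k$. Therefore
\begin{equation}\label{transfer}
\sum_YP(Y)\beta'(Y)=\sum_YP(Y)\nu(Y)\bar B_Y\qquad\text{whenever }\deg P\le k.
\end{equation}
We use this to show that $\beta'$ also comes from a combination of blocks. Let $Y_0\in\supp\beta'$. By (F2) there is a polynomial $P_0$ of degree at most $K-1$ that equals $1$ at $Y_0$ and vanishes on the rest of $\supp\beta'$.

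First let $Q=0$ be one of the equations defining $\cY$. Taking $P=P_0Q$ in \eqref{transfer} gives $Q(Y_0)\beta'(Y_0)=0$. Hence $Y_0\in\cY$, and in particular $\bar B_{Y_0}\ne0$.

Next let $\phi,\phi'$ be linear functionals on $W$. By Proposition \ref{param}(i), $\phi(\bar B_Y)$ has degree at most $r+1$ in $Y$. So $P(Y)=P_0(Y)\phi(\bar B_Y)$ has degree at most $K+r\le k$. Use this $P$ in \eqref{transfer} and apply $\phi'$:
\[
\phi(\bar B_{Y_0})\,\phi'(\beta'(Y_0))=\sum_YP_0(Y)\nu(Y)\,\phi(\bar B_Y)\,\phi'(\bar B_Y).
\]
The right side is symmetric in $\phi$ and $\phi'$, so the left side is too. This holds for all $\phi,\phi'$. Hence $\beta'(Y_0)$ is a scalar multiple of $\bar B_{Y_0}$.

Thus $\beta'$ is the reduction modulo constants of
\[
\beta''=\sum_{i=1}^j\nu_iB_{Y_i}\delta_{Y_i}
\]
for some $j\le K$, distinct $Y_i\in\cY$, and nonzero scalars $\nu_i$. By (ii), every value of $(h_i)_*(\beta-\beta'')$ is a constant function, and so is unaffected by the permutations $\tau_\eta$. On $U_i$, the word $\Enc(\beta-\beta'')$ is the sum of these constants. That sum is $\sum_Y(\beta-\beta'')(Y)$, which does not depend on $i$. Hence
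\[
c=\alpha'\one+\sum_{i=1}^j\nu_ic_{Y_i}\qquad\text{for some }\alpha'\in\F_p.
\]
By \eqref{short}, $j\le1$. If $\alpha'\ne0$, then $\wt(c)\ge n-w>w$. So $\alpha'=0$, and $c$ is zero or a multiple of some $c_Y$. Therefore $C_0$ realises $\cB$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{second}}

Put $k_0=\dim C_0$, so that $k_0=o(n)$.

\paragraph{(a)}
A word in the $\F_q$-span of $C_0$ has the form $\sum_j\omega_jc_j$, where $(\omega_j)$ is a basis of $\F_q$ over $\F_p$ and $c_j\in C_0$. Its support is the union of the supports of the $c_j$. If its weight is at most $w$, then all the $c_j$ are multiples of the same incidence vector. So this span realises $\cB$.

Suppose that $C\subseteq\F_q^n$ realises $\cB$ and $\dim C<(1-H_q(\rho))n$. A Hamming ball of radius $w$ has at most $q^{H_q(\rho)n}$ points. So some vector $x$ is at distance greater than $w$ from $C$. Then $C+\langle x\rangle$ also realises $\cB$. Repeating this step gives (a).

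\paragraph{(b)}
We use a counting theorem of MacWilliams, Sloane and Thompson \cite{MST}. If $8\mid n$, then a doubly even binary $[n,j]$ code containing $\one$ lies in exactly $\prod_{i=0}^{n/2-j-1}(2^i+1)$ doubly even self-dual codes.

Choose $C$ uniformly among the doubly even self-dual codes containing $C_0$. A vector outside $C_0$ lies in $C$ with probability either $0$ or $(2^{n/2-k_0-1}+1)^{-1}$. So the expected number of words of weight at most $w$ in $C\setminus C_0$ is at most
\[
2^{H_2(\rho)n-n/2+k_0+1}=o(1).
\]
Hence some such $C$ realises $\cB$.

\paragraph{(c)}
Let $M$ be an $(n-k_0)\times n$ parity-check matrix of $C_0$. For $S\subseteq X$, write $M_S$ for the submatrix of columns indexed by $S$. If $|S|=w$, these columns are dependent exactly when $S\in\cB$.

Let $\Lambda$ be a $w\times(n-k_0)$ matrix of indeterminates. For each $w$-set $S\notin\cB$, the polynomial $\det(\Lambda M_S)$ is nonzero and has degree at most $1$ in each variable. The product of these polynomials has degree at most $2^n<q$ in each variable. So we can choose $\Lambda$ over $\F_q$ at which the product does not vanish. Put $C=\ker(\Lambda M)$. This code contains $C_0$.

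Two distinct blocks have symmetric difference greater than $2$, since the difference of their incidence vectors lies in $C_0$. So a $(w-1)$-set lies in at most one block, and a $(w+1)$-set contains at most one. Thus every set of size other than $w$ contains, or is contained in, a $w$-set that is not a block. It follows that
\[
\operatorname{rank}(\Lambda M_S)=\min(|S|,w)-\one[S\in\cB]\qquad(S\subseteq X).
\]
Write $C(S)$ for the subcode supported within $S$. Then
\begin{align*}
\dim C(S)&=\max(0,|S|-w)+\one[S\in\cB],\\
\dim C^\perp(S)&=\max(0,|S|-(n-w))+\one[X\setminus S\in\cB].
\end{align*}
This gives the stated parameters and shows that $C$ realises $\cB$. The two formulas have the same form, and the complements of the blocks also form a $t$-design. So it suffices to prove the last assertion for $C$ from the first formula.

Let $b(S)$ be the number of blocks contained in $S$. For a $t$-set $T$ and any $j$,
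\begin{equation}\label{shadow}
\sum_{S\supseteq T,\ |S|=j}b(S)=\sum_{B\in\cB}\binom{n-|B\cup T|}{j-|B\cup T|}.
\end{equation}
In a $t$-design, the number of blocks meeting $T$ in a given number of points does not depend on $T$. Hence \eqref{shadow} does not depend on $T$.

By inclusion--exclusion, the number of words of $C$ with support exactly $S$ is
\[
\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}q^{\dim C(S')}=a_{|S|}+(-1)^{|S|-w}(q-1)\,b(S),
\]
where $a_{|S|}$ depends only on $|S|$. Together with \eqref{shadow}, this shows that the supports of each weight, counted with multiplicity, form a $t$-design.

Finally, since $q>n$, an $\F_q$-space is not a union of $n$ or fewer proper subspaces. So a nonempty set $S$ is a support if and only if $\dim C(S\setminus\{x\})<\dim C(S)$ for all $x\in S$. The supports are therefore:
\begin{itemize}
\item the blocks, in weight $w$;
\item the sets containing no block, in weight $w+1$;
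\item all sets of the given size, in weights $w+2,\dots,n$.
\end{itemize}
The second family has indicator $1-b(S)$, so it is a $t$-design by \eqref{shadow}. The others are clearly $t$-designs. \qed

\section{What remains open}

The codes in Theorem \ref{second}(c) satisfy the conclusion of the Assmus--Mattson theorem but miss its hypothesis by one weight. They have $n-w-t+1$ weights in $\{1,\dots,n-t\}$, while the hypothesis in \cite[Theorem 1.1]{Ta} allows $n-w-t$. We do not know whether that hypothesis can yield a nontrivial design with $t\ge6$. Over a fixed field we also do not know whether all weight classes of a code can be $t$-designs for large $t$, with at least one of them nontrivial. Finally, it would be interesting to find a linear code of moderate length that holds a nontrivial $6$-design.

\end{document}
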